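\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\epsilon}
\newcommand{\ddb}{\partial_z\partial_{\bar z}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}

\title{Domination and its failure in Hitchin fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai and Li conjectured that the Hitchin section maximizes the energy density in every Hitchin fiber of the moduli space of $SL(n,\C)$-Higgs bundles, and proved this for the $n$-Fuchsian fibers. We extend their theorem, including its statements on the translation length spectrum and the entropy, to all fibers over an open neighborhood of the $n$-Fuchsian locus. We then disprove the conjecture for every $n\geq3$ and every closed Riemann surface of genus at least two. For odd $n$ it fails by an arbitrarily large factor. In contrast, the Hitchin section dominates the total energy in every fiber up to an explicit topological constant. The counterexamples come from a Liouville type theorem for harmonic bundles on the complex plane.
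\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed Riemann surface of genus at least $2$, with underlying surface $S$, fundamental group $\pi_1$ and canonical bundle $K$. By the work of Hitchin \cite{Hitchin87}, Simpson \cite{Simpson88}, Corlette \cite{Corlette} and Donaldson \cite{Donaldson}, polystable $SL(n,\C)$-Higgs bundles over $\Sigma$ and reductive representations $\rho:\pi_1\to SL(n,\C)$ have homeomorphic moduli spaces. We denote both by $\M$. The link between the two sides is a $\rho$-equivariant harmonic map $f:\tilde\Sigma\to X=SL(n,\C)/SU(n)$. We are interested in how far the characteristic polynomial of the Higgs field controls the size of $f$ and of $\rho$.

For $n=2$, Deroin and Tholozan \cite{DT} showed that among the representations with a given characteristic polynomial, the Fuchsian one has the largest energy density and the largest translation lengths. In higher rank the natural candidate for this role is the Hitchin representation, and the following was proposed.

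\begin{conj}[Dai--Li \cite{DLcyclic,DL}; see also {\cite[Section 10]{LiSurvey}}]\label{conj}
In every Hitchin fiber of $\M$, the energy density is pointwise largest at the Hitchin section.
\end{conj}

Dai and Li proved this among cyclic $SL(n,\R)$-Higgs bundles for $n=3,4$ in \cite{DLcyclic}, and on the whole of every $n$-Fuchsian fiber in \cite{DL}. To our knowledge, no other entire fiber has been treated. In this paper we show that the conjecture holds near the $n$-Fuchsian fibers and that it is false in general.

\subsection{Main results}
Let $p:\M\to\B=\bigoplus_{i=2}^nH^0(\Sigma,K^i)$ be the Hitchin fibration and $s:\B\to\M$ the Hitchin section \cite{Hitchin92}. Write $\hat\rho_b$ for the Hitchin representation $s(b)$ and $\hat f_b$ for its harmonic map. A representation is \emph{$n$-Fuchsian} if it has the form $\tau_n\circ j$, where $j:\pi_1\to SL(2,\R)$ is Fuchsian and $\tau_n$ is the irreducible representation of dimension $n$. The \emph{$n$-Fuchsian locus} $\B_F\subset\B$ is the set of $b$ for which $\hat\rho_b$ is $n$-Fuchsian. It is parametrized by $H^0(\Sigma,K^2)$, so it has positive codimension when $n\geq3$.

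We write $e(f)$, $g_f$ and $E(f)$ for the energy density, the pullback metric and the energy of $f$. We write $l_\rho$, $h(\rho)$ and $\mathbb P(\rho)$ for the translation length spectrum, the entropy and the induced conjugacy class in $PSL(n,\C)$ of $\rho$. The normalizations are given in Section \ref{setup}.

The main theorem of \cite{DL} is the case $b\in\B_F$ of our first result.

\begin{thm}\label{thmA}
There is an open set $\mathcal U\subset\B$ containing $\B_F$ with the following property. Let $b\in\mathcal U$, and let $\rho\in p^{-1}(b)$ have harmonic map $f$ and satisfy $\mathbb P(\rho)\neq\mathbb P(\hat\rho_b)$. Then
\begin{enumerate}
\item $e(f)<e(\hat f_b)$ at every point;
\item $g_f<g_{\hat f_b}$;
\item $l_\rho\leq\lambda\, l_{\hat\rho_b}$ for some constant $\lambda<1$;
\item $E(f)<E(\hat f_b)$;
\item $h(\rho)>h(\hat\rho_b)$.
\end{enumerate}
\end{thm}

\begin{rem}
The set $\mathcal U$ contains fibers with smooth spectral curve. For $b\notin\B_F$ the map $\hat f_b$ is not totally geodesic, so (3) is no longer a formal consequence of (2).
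\end{rem}

Our second result shows that one cannot take $\mathcal U=\B$ in any rank $n\geq3$. Let $r\in\{1,2\}$ have the parity of $n$. Choose $\alpha\in H^0(\Sigma,K^r)$ with a simple zero at some point $P$; this is possible because $K^r$ is base point free. For $t>0$, let $b_t\in\B$ be given by the characteristic polynomial
\[
\Big(\lambda+\frac{t\alpha}{n}\Big)^{n-1}\Big(\lambda-\frac{(n-1)t\alpha}{n}\Big)\quad(n\text{ odd}),
\qquad\qquad
\lambda^{n-2}(\lambda^2-t\alpha)\quad(n\text{ even}).
\]

\begin{thm}\label{thmB}
Let $n\geq3$. There are explicit Higgs bundles in $p^{-1}(b_t)$ whose harmonic maps $f_t$ satisfy
\[
\lim_{t\to\infty}\frac{e(f_t)(P)}{e(\hat f_{b_t})(P)}=
\begin{cases}
+\infty&\text{if $n$ is odd},\\
4^{1/3}&\text{if $n$ is even}.
\end{cases}
\]
\end{thm}

These spectral curves are not reduced, but the failure persists under perturbation.

\begin{cor}\label{corB}
On any given $\Sigma$, Conjecture \ref{conj} holds if and only if $n=2$. For $n\geq3$ it fails in every fiber over a nonempty open set of smooth spectral curves. For odd $n\geq 3$ there is no constant $C$ such that $e(f)\leq C\,e(\hat f_b)$ in all fibers.
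\end{cor}

\begin{rem}
A different conjecture of Dai and Li says that the energy density increases along the $\C^*$-flow. Sagman and To\v si\'c \cite{ST} proved it for Coxeter cyclic $G$-Higgs bundles. Recently Hu \cite{Hu} proved it for $n=2$ and disproved it for $n\geq3$. His examples lie in the nilpotent cone, where Conjecture \ref{conj} is true.
\end{rem}

After integration, the failure is bounded. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues determined by $b$, written in a local coordinate $z=x+iy$, put
\[
\mathcal E(b)=4\int_\Sigma\sum_{i=1}^n|\lambda_i|^2\,dx\,dy,
\qquad
E_0=\frac{\pi}{3}(n^3-n)\,|\chi(S)|.
\]

\begin{thm}\label{thmC}
For every $b\in\B$ and every $\rho\in p^{-1}(b)$, the harmonic map $f$ satisfies
\[
\mathcal E(b)\leq E(f)\leq\mathcal E(b)+E_0,
\]
and the constant $E_0$ is optimal. Consequently
\[
E(f)\leq E(\hat f_b)+\min\{\mathcal E(b),E_0\}\leq2E(\hat f_b).
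\]
\end{thm}

\subsection{Key steps}
Strict domination on the fibers over $\B_F$ does not pass to nearby fibers by continuity alone, because the inequalities degenerate at the Hitchin section. The missing ingredient is Proposition \ref{hessian}: at each point of $\Sigma$, the energy density has a \emph{nondegenerate} maximum along an $n$-Fuchsian fiber. We obtain it from the curvature bound of \cite{DL}, by differentiating twice the maximum principle argument of \cite{DT,DL} and proving an infinitesimal rigidity statement.

For Theorem \ref{thmB} we rescale around $P$. The limit is a harmonic bundle on $\C$ with characteristic polynomial $\lambda^{n-r}(\lambda^r-z)$. Theorem \ref{liouville} shows that its nilpotent part vanishes. A parity condition inherited from the Hitchin section then forces all of its energy into a summand of rank $r$. Other points of the same fiber can use a summand of rank $r+1$, which carries more energy. In rank three this is related to the work of Fujioka \cite{Fujioka}, who gave an existence criterion for compatible harmonic metrics on the Hitchin section over $\C$ when the Higgs field has a repeated eigenvalue. For the large scale behavior of general Higgs bundles, see Mochizuki \cite{Mochizuki} and Sagman--Smillie \cite{SS}.

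\subsection{Further questions}
Our counterexamples concern statements (1) and (2) of Theorem \ref{thmA}. We do not know whether (3), (4) and (5) hold in every fiber; statement (4) is essentially \cite[Conjecture 10.5]{LiSurvey}. We also do not know whether $e(f)/e(\hat f_b)$ is bounded over all fibers when $n\geq4$ is even. Finally, $\mathcal U$ is obtained by a compactness argument, and an explicit estimate of its size would be of interest.

\subsection{Organization}
Section \ref{plane} collects estimates for harmonic bundles and states the Liouville type theorem, which is proved in Section \ref{proofliouville}. Section \ref{domination} contains the proofs of the results above, assuming Proposition \ref{hessian}. That proposition is proved in Section \ref{proofhessian}.

\section{Harmonic bundles on the complex plane}\label{plane}

\subsection{Basic estimates}
A harmonic bundle $(E,\phi,h)$ is a Higgs bundle with a Hermitian metric solving $F(\nabla)+[\phi,\phi^*]=0$, where $\nabla$ is the Chern connection. In this section we do not assume $\tr\phi=0$. Adding a scalar holomorphic $1$-form to $\phi$ does not change the equation. In a coordinate $z$ we write $\phi=\Phi\,dz$, and $|A|^2=\tr(AA^*)$.

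\begin{lem}\label{basic}
Consider harmonic bundles of rank $n$ over domains in $\C$.
\begin{enumerate}
\item If $A$ is a holomorphic endomorphism commuting with $\Phi$, then
\[
\ddb|A|^2=|\nabla_zA|^2+|[\Phi^*,A]|^2,
\qquad
\ddb\log|A|^2\geq\frac{|[\Phi^*,A]|^2}{|A|^2}\quad\text{where }A\neq0.
\]
\item If the eigenvalues of $\Phi$ are bounded by $M$ on $\{|z-z_0|<1\}$, then $|\Phi(z_0)|\leq C_n(1+M)$.
\item A sequence of harmonic bundles on discs exhausting $\C$, with locally uniformly bounded eigenvalues, has a subsequence converging in $C^\infty_{\rm loc}$, up to isomorphism, to a harmonic bundle on $\C$.
\end{enumerate}
\end{lem}

\begin{proof}
These facts are standard. The Hitchin equation and $[\Phi,A]=0$ give $\nabla_{\bar z}\nabla_zA=[\Phi,[\Phi^*,A]]$, and (1) follows. Part (2) is Simpson's main estimate \cite{Simpson90}, in the form of \cite[Proposition 2.1]{Mochizuki}. For (3), trivialize each bundle by the flat connection $\nabla+\phi+\phi^*$ so that $h(0)=I$. Then $h$ is a harmonic map to $GL(n,\C)/U(n)$, and $h^{-1}dh=-2(\phi+\phi^*)$ is locally uniformly bounded by (2). Elliptic regularity gives the convergence.
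\end{proof}

We will also use the following consequence of Ness' theorem \cite[Section 2.2]{DL}: every nilpotent $n\times n$ matrix $A$ satisfies
\begin{equation}\label{ness}
|[A,A^*]|^2\geq\frac{12}{n^3-n}\,|A|^4.
\end{equation}

\subsection{The rank two equation}
Consider the Higgs field $\Phi=\left(\begin{smallmatrix}0&q\\1&0\end{smallmatrix}\right)$ with the diagonal metric $\mathrm{diag}(H^{-1/2},H^{1/2})$. Then $|\Phi|^2=H+|q|^2/H$, and the Hitchin equation is
\begin{equation}\label{vortex}
\ddb\log H=2\big(H-|q|^2/H\big).
\end{equation}
For polynomial $q\neq0$ this equation has a unique positive solution $H_q$ on $\C$; see \cite{WanAu,LiVortex}. We prove the part of this that we need.

\begin{lem}\label{ranktwo}
Let $q=az^d$ with $a\neq0$ and $d\geq1$.
\begin{enumerate}
\item Equation \eqref{vortex} has at most one positive solution on $\C$.
\item Positive solutions on discs exhausting $\C$ converge locally uniformly to a positive solution on $\C$, hence to $H_q$.
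\item $H_{z/4}(0)=4^{-2/3}H_z(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{basic}(2), a solution satisfies $H+|q|^2/H\leq C|q|$ for $|z|\geq1$. So for two solutions the function $u=\log(H_1/H_2)$ is bounded. It satisfies
\[
\ddb u=2(H_1-H_2)\big(1+|q|^2/(H_1H_2)\big).
\]
Thus $\max\{u,0\}$ is a bounded subharmonic function on $\C$, hence constant. By the equation this constant is zero. Exchanging $H_1$ and $H_2$ gives $u=0$.

(2) By Lemma \ref{basic}(2), $H+|q|^2/H$ is locally uniformly bounded along the sequence. So $\log H$ has locally bounded Laplacian and is bounded on each circle $|z|=R$. By the maximum principle it is bounded inside that circle. Elliptic regularity gives convergent subsequences, and (1) shows that they have the same limit.

(3) For $c>0$, the function $c^2H_z(cz)$ solves \eqref{vortex} with $q=c^3z$. Take $c=4^{-1/3}$.
\end{proof}

\subsection{A Liouville type theorem}
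A \emph{compatible pairing} on $(E,\phi,h)$ is a nondegenerate holomorphic symmetric bilinear form $Q$ such that $\Phi$ is $Q$-symmetric and the induced map $E\to E^*$ is an isometry. Such a pairing is $\nabla$-parallel. It induces pairings on the exterior powers of $E$, which we also call $Q$.

Write $n=2m+r$ with $m\geq1$ and $r\in\{1,2\}$, and suppose that
\begin{equation}\label{charpoly}
\det(\lambda-\Phi)=\lambda^{2m}(\lambda^r-z).
\end{equation}
For $z\neq0$ we have $E=V\oplus W$, where $V=\ker\Phi^{2m}$ and $W=\ker(\Phi^r-z)$ has rank $r$. The projection onto $W$ along $V$ is
\begin{equation}\label{proj}
\Pi=z^{-2m/r}\Phi^{2m}.
\end{equation}
It is $Q$-symmetric, so $V$ and $W$ are $Q$-orthogonal. If $\beta$ is a section of $\Lambda^rW$ with $Q(\beta,\beta)=1$, then
\begin{equation}\label{beta}
\Lambda^r\Pi=Q(\beta,\cdot)\,\beta,\qquad|\Lambda^r\Pi|=|\beta|^2.
\end{equation}
Such a section always exists locally, but it may change sign around $z=0$.

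\begin{thm}\label{liouville}
Let $(E,\Phi\,dz,h)$ be a harmonic bundle on $\C$ that satisfies \eqref{charpoly} and has a compatible pairing $Q$. Suppose that $\Lambda^rW$ has a single-valued holomorphic section $\beta$ on $\C^*$ with $Q(\beta,\beta)=1$. Then
\[
|\Phi(0)|^2=\begin{cases}0&\text{if }r=1,\\ H_z(0)&\text{if }r=2.\end{cases}
\]
\end{thm}

\section{Proof of Theorem \ref{liouville}}\label{proofliouville}

Throughout this section, $c$ and $C$ denote positive constants independent of $z$. By Lemma \ref{basic}(2),
\begin{equation}\label{growth}
|\Phi(z)|\leq C|z|^{1/r}\qquad\text{for }|z|\geq1.
\end{equation}

\subsection{Vanishing of the nilpotent part}

\begin{lem}\label{nilpotent}
We have $\Phi=\Phi\Pi$ on $\C^*$.
\end{lem}

\begin{proof}
Put $\nu=\Phi-\Phi\Pi=\Phi-z^{-2m/r}\Phi^{2m+1}$. This is a holomorphic nilpotent endomorphism on $\C^*$ commuting with $\Phi$. By the Leibniz rule,
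\[
[\nu,\nu^*]=[\Phi,\nu^*]-z^{-2m/r}\sum_{i=0}^{2m}\Phi^i\,[\Phi,\nu^*]\,\Phi^{2m-i}.
\]
For $|z|\geq1$, \eqref{growth} therefore gives $|[\nu,\nu^*]|\leq C|[\Phi,\nu^*]|=C|[\Phi^*,\nu]|$. Combining this with \eqref{ness} and Lemma \ref{basic}(1), we get
\[
\ddb\log|\nu|^2\geq c\,|\nu|^2\qquad\text{on }\{|z|>1,\ \nu\neq0\}.
\]
The Ahlfors--Schwarz lemma bounds $|\nu|\,|dz|$ by a multiple of the Poincar\'e metric of $\{|z|>1\}$. That is,
\[
|\nu|\leq\frac{C}{|z|\log|z|}\qquad\text{for }|z|>1.
\]

Now let $A=\Phi(\Phi^r-z)$, which is holomorphic on all of $\C$. Checking on $V$ and on $W$ shows that $A=\nu(\nu^r-z)$ on $\C^*$. Hence $|A|\leq C/\log|z|$ for $|z|\geq2$. By Lemma \ref{basic}(1), $|A|^2$ is subharmonic on $\C$, and it tends to zero at infinity. So $A=0$. Since $\nu^r-z$ is invertible for $z\neq0$, we conclude that $\nu=0$.
\end{proof}

\subsection{Extension of the projection}

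\begin{lem}\label{extension}
The subbundle $W$ and the projection $\Pi$ extend holomorphically over $z=0$.
\end{lem}

\begin{proof}
By Lemma \ref{nilpotent}, $\Lambda^r\Phi=\det(\Phi|_W)\,\Lambda^r\Pi=\pm z\,\Lambda^r\Pi$. So by \eqref{beta}, the function $|z|\,|\beta|^2=|\Lambda^r\Phi|$ is bounded near $0$. As $\beta$ is single-valued and $|\beta|\leq C|z|^{-1/2}$, its singularity at $0$ is removable.

By continuity, $\beta(0)$ is decomposable and $Q(\beta(0),\beta(0))=1$. Thus $\beta$ defines a holomorphic subbundle of rank $r$ over $\C$ on which $Q$ is nondegenerate. It extends $W$, and the $Q$-orthogonal projection onto it extends $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
If $r=1$, then $\Phi=\Phi\Pi=z\Pi$, and Lemma \ref{extension} gives $\Phi(0)=0$.

Let $r=2$. By \eqref{proj}, \eqref{growth} and Lemma \ref{extension}, $|\Pi|^2$ is bounded on $\C$. It is subharmonic, hence constant. Lemma \ref{basic}(1) then gives $\nabla\Pi=0$ and $[\Phi^*,\Pi]=0$. So $\Pi^*$ commutes with $\Phi$, and therefore with $\Pi$. A normal projection is orthogonal. Hence $W$ is an orthogonal summand of the harmonic bundle $E$, and $\Phi$ vanishes on its complement $V=\ker\Pi$.

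Since $\C$ is simply connected, $W=L_1\oplus L_2$ is the sum of its two $Q$-isotropic holomorphic line subbundles. We claim that they are $h$-orthogonal. Write $Q(u,v)=h(u,\sigma v)$, where $\sigma$ is an antilinear isometric involution. It preserves $W$, because $V$ is the complement of $W$ for both $Q$ and $h$. For $0\neq u\in L_1$ we have $h(u,\sigma u)=Q(u,u)=0$ and $Q(\sigma u,\sigma u)=h(\sigma u,u)=0$. So $\sigma u$ spans $L_2$ and is orthogonal to $L_1$.

Being $Q$-symmetric and trace-free, $\Phi|_W$ is off-diagonal with respect to $L_1\oplus L_2$. The product of its two entries is $z$, so one of them is nowhere zero. The squared norm of that entry is a positive solution of \eqref{vortex} on $\C$ with $q=z$, and so equals $H_z$. The other entry vanishes at $0$. Therefore $|\Phi(0)|^2=H_z(0)$.
\end{proof}

\section{Domination results}\label{domination}

\subsection{Hitchin fibration}\label{setup}
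Let $g_0$ be the conformal hyperbolic metric of $\Sigma$. As in \cite{DL}, we scale the metric of $X$ so that $SL(2,\R)/SO(2)$ has curvature $-1$ when $n=2$. Then
\begin{equation}\label{pullback}
g_f=2\tr\phi^2+e(f)\,g_0+2\,\overline{\tr\phi^2},\qquad e(f)\,g_0=4|\Phi|^2|dz|^2,
\end{equation}
and $E(f)=\int_\Sigma e(f)\,dA_{g_0}$. The translation length is $l_\rho(\gamma)=\inf_{y\in X}d(y,\rho(\gamma)y)$. In terms of the eigenvalues $\mu_i$ of $\rho(\gamma)$,
\begin{equation}\label{length}
l_\rho(\gamma)^2=2\sum_{i=1}^n(\log|\mu_i|)^2.
\end{equation}
The entropy $h(\rho)$ is the exponential growth rate, as $R\to\infty$, of the number of conjugacy classes $\gamma$ with $l_\rho(\gamma)\leq R$.

The map $p$ records the characteristic polynomial of $\phi$. It is proper, and it is a submersion over the smooth spectral curves \cite{Hitchin87,HitchinInt}. The Higgs bundles with smooth spectral curve are dense in $\M$. Indeed, the moduli space for $GL(n,\C)$ is irreducible \cite[Theorem 11.1]{Simpson94}, and one returns to $SL(n,\C)$ by tensoring with rank one Higgs bundles. Twisting $\rho$ by a character of $\pi_1$ with values in the $n$-th roots of unity changes none of $p$, $g_f$ and $l_\rho$.

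The Hitchin section consists of stable Higgs bundles with underlying bundle
\[
E_H=K^{\frac{n-1}{2}}\oplus K^{\frac{n-3}{2}}\oplus\dots\oplus K^{\frac{1-n}{2}}.
\]
Any trace-free Higgs field on $E_H$ with nonzero constants on the subdiagonal and zeros below it represents a point of $s(\B)$. To see this, apply $1,\phi,\dots,\phi^{n-1}$ to the first summand. This identifies $\phi$ with the companion matrix of its characteristic polynomial.

We use the following results of Dai and Li.

\begin{thm}[{\cite[Theorem 1.1 and Section 4.2]{DL}}]\label{DLthm}
Let $b_0\in\B_F$, and let $\rho$ be a reductive representation with harmonic map $f$.
\begin{enumerate}
\item If $\rho\in p^{-1}(b_0)$ and $\mathbb P(\rho)\neq\mathbb P(\hat\rho_{b_0})$, then $e(f)<e(\hat f_{b_0})$ everywhere.
\item If $\rho\in p^{-1}(b_0)$, then at each immersed point of $f$ the sectional curvature $\kappa$ of $X$ along the tangent plane satisfies $\kappa\leq-c_n$, where $c_n=6/(n^3-n)$.
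\item The map $\hat f_{b_0}$ is a diffeomorphism onto a totally geodesic plane of curvature $-c_n$. If $g_f\leq\lambda^2g_{\hat f_{b_0}}$, then $l_\rho\leq\lambda\,l_{\hat\rho_{b_0}}$.
\end{enumerate}
\end{thm}

For $x\in\M$, let $\rho_x$ be a representative and $f_x$ a harmonic map for it. The tensor $g_{f_x}$ depends only on $x$.

\begin{lem}\label{continuity}
If $x_i\to x$ in $\M$, then $g_{f_{x_i}}\to g_{f_x}$ uniformly on $\Sigma$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(2), the maps $f_{x_i}$ are uniformly Lipschitz. Conjugate so that they agree at a base point. Any subsequence then has a further subsequence along which $f_{x_i}\to f$ in $C^\infty_{\rm loc}$ and $\rho_{x_i}\to\rho$. The limit $f$ is a $\rho$-equivariant harmonic map. So $\rho$ is reductive \cite{Corlette}, and it represents $x$.
\end{proof}

Hitchin representations are irreducible. So near $s(b)$ the representation variety is a complex manifold, with tangent space $H^1(\pi_1,\mf{sl}(n,\C))$ at $s(b)$. We may choose $\rho_x$ to depend holomorphically on $x$ there, and then $f_x(z)$ is smooth in $(x,z)$ \cite{Slegers}. The submanifold $s(\B)$ has tangent space $H^1(\pi_1,\mf{sl}(n,\R))$, and $p$ maps it diffeomorphically onto $\B$ \cite{Hitchin92}. In particular, $p$ is a submersion at $s(b)$.

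Let $\iota$ be the involution $\rho\mapsto\bar\rho$ of $\M$. It replaces $(E,\phi)$ by $(E^*,\phi^T)$. So it preserves $p$, $g_f$ and $l_\rho$, and it fixes $s(\B)$ pointwise.

\begin{lem}\label{critical}
If $F$ is smooth and $\iota$-invariant near $s(b)$, then $s(b)$ is a critical point of $F|_{p^{-1}(b)}$.
\end{lem}

\begin{proof}
The $(-1)$-eigenspace of $d\iota$ at $s(b)$ is $\sqrt{-1}\,H^1(\pi_1,\mf{sl}(n,\R))$. Both $dp$ and $dF$ vanish on it. By dimension, it equals $\ker dp$.
\end{proof}

\subsection{Domination results near $n$-Fuchsian fibers}
The proof of the next proposition is deferred to Section \ref{proofhessian}.

\begin{prop}\label{hessian}
Let $b_0\in\B_F$, and let $x_\eps$ be a smooth path in $p^{-1}(b_0)$ with $x_0=s(b_0)$ and nonzero velocity at $\eps=0$. Then at every point of $\Sigma$,
\[
\frac{d^2}{d\eps^2}\Big|_{\eps=0}e(f_{x_\eps})<0.
\]
\end{prop}

To deal with all closed curves at once, we need a uniform bound on the length functions.

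\begin{lem}\label{uniform}
Let $b_0\in\B_F$ and $x_0=s(b_0)$. The functions
\[
F_\gamma(x)=l_{\rho_x}(\gamma)^2/l_{\rho_{x_0}}(\gamma)^2,\qquad 1\neq\gamma\in\pi_1,
\]
are smooth on a common neighborhood of $x_0$, and their $C^3$ norms there are bounded independently of $\gamma$.
\end{lem}

\begin{proof}
The representation $\rho_{x_0}$ is Anosov with respect to a Borel subgroup of $SL(n,\C)$, and this is an open condition \cite{Labourie,GW}. So there is a ball $N$ around $x_0$ such that, for $x\in N$ and $\gamma\neq1$, the eigenvalues $\mu_i$ of $\rho_x(\gamma)$ have pairwise distinct moduli. Ordered by modulus, they are holomorphic functions of $x$.

Let $\|\gamma\|$ be the least word length of a conjugate of $\gamma$. After shrinking $N$, we have $\big|\log|\mu_i|\big|\leq C\|\gamma\|$ on $N$. Also $l_{\rho_{x_0}}(\gamma)\geq c\|\gamma\|$, since $l_{\rho_{x_0}}$ is a multiple of the length spectrum of a closed hyperbolic surface. Thus the functions $\log|\mu_i|/l_{\rho_{x_0}}(\gamma)$ are pluriharmonic and uniformly bounded on $N$. Their derivatives are therefore uniformly bounded on a smaller ball. Now use \eqref{length}.
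\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix $b_0\in\B_F$ and put $x_0=s(b_0)$. It suffices to prove the five statements for all $b$ in a neighborhood of $b_0$. Statement (1) implies (4), and by \eqref{pullback} it implies (2). For $b$ near $b_0$, Lemma \ref{uniform} shows that $l_{\hat\rho_b}$ is comparable to $l_{\hat\rho_{b_0}}$. So $0<h(\hat\rho_b)<\infty$, and (3) implies (5). It remains to prove (1) and (3).

\emph{Step 1: points near $x_0$.} Choose real coordinates $(b,v)$ near $x_0$ in which $p(b,v)=b$ and $s(b)=(b,0)$. Suppose that a family of $\iota$-invariant functions $F$ is bounded in $C^3$ near $x_0$, and that $\partial_v^2F(b_0,0)\leq-cI$ for a common $c>0$. By Lemma \ref{critical}, $\partial_vF(b,0)=0$ for all $b$. Taylor's formula then gives
\begin{equation}\label{taylor}
F(b,v)\leq F(b,0)-\tfrac c4|v|^2
\end{equation}
on a neighborhood of $x_0$ that does not depend on $F$.

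By Proposition \ref{hessian} and the compactness of $\Sigma$, this applies to the functions $x\mapsto e(f_x)(z)$ with $z\in\Sigma$. So (1) holds for $x=(b,v)$ near $x_0$ with $v\neq0$.

Taking $b=b_0$ and using \eqref{pullback}, we also get $g_{f_{(b_0,v)}}\leq(1-c_1|v|^2)\,g_{f_{x_0}}$ for small $v$ and some $c_1>0$. By Theorem \ref{DLthm}(3),
\[
F_\gamma(b_0,v)\leq1-c_1|v|^2=F_\gamma(b_0,0)-c_1|v|^2.
\]
Hence $\partial_v^2F_\gamma(b_0,0)\leq-2c_1I$ for every $\gamma$. By Lemma \ref{uniform}, inequality \eqref{taylor} applies to the family $F_\gamma$, and $F_\gamma(b,0)\leq2$ for $b$ near $b_0$. We conclude that
\[
l_{\rho_{(b,v)}}^2\leq\big(1-\tfrac{c_1}{4}|v|^2\big)\,l_{\hat\rho_b}^2
\]
near $x_0$. This is (3) for $v\neq0$.

\emph{Step 2: the rest of the fiber.} Suppose that $b_i\to b_0$, and that (1) or (3) fails at points $y_i\in p^{-1}(b_i)$ with $\mathbb P(\rho_{y_i})\neq\mathbb P(\hat\rho_{b_i})$. Since $p$ is proper, we may assume that $y_i\to y\in p^{-1}(b_0)$.

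If $\mathbb P(\rho_y)=\mathbb P(\hat\rho_{b_0})$, we twist all the $y_i$ by one character so that $y=x_0$. This contradicts Step 1.

Otherwise $e(f_y)<e(\hat f_{b_0})$ by Theorem \ref{DLthm}(1). Lemma \ref{continuity} then shows that (1) holds at $y_i$ for large $i$. By \eqref{pullback}, it also gives a constant $\lambda<1$ such that $g_{f_{y_i}}\leq\lambda^2g_{\hat f_{b_0}}$ for large $i$. By Theorem \ref{DLthm}(3) and Lemma \ref{uniform},
\[
l_{\rho_{y_i}}\leq\lambda\,l_{\hat\rho_{b_0}}\leq\lambda\,(1+o(1))\,l_{\hat\rho_{b_i}},
\]
uniformly in $\gamma$. So (3) also holds at $y_i$ for large $i$, a contradiction.
\end{proof}

\subsection{Failure of domination in other fibers}
Write $n=2m+r$ with $m\geq1$, and let $\alpha$, $P$ and $b_t$ be as in Theorem \ref{thmB}. We will work with Higgs fields of characteristic polynomial $\lambda^{2m}(\lambda^r-t\alpha)$. For $r=2$ they are trace-free and lie over $b_t$. For $r=1$ they lie over $b_t$ after subtracting $\frac{t\alpha}{n}I$. This subtraction changes neither the harmonic metric nor the value of the Higgs field at $P$.

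Since $P$ is a simple zero, there is a coordinate $\zeta$ centered at $P$ with $\alpha=\zeta\,d\zeta^r$. In the coordinate $z=t^{1/(r+1)}\zeta$ we have
\[
t\alpha=z\,dz^r\qquad\text{on }\{|z|<R_t\},\quad\text{where }R_t\to\infty.
\]
Below, all Higgs fields are written in the coordinate $z$, so they satisfy \eqref{charpoly}.

Let $\phi_t=\Phi_t\,dz$ be the Higgs field on $E_H$ with ones on the subdiagonal, $t\alpha$ in position $(m+1,m+r)$, and zeros elsewhere. It is block triangular, with characteristic polynomial $\lambda^{2m}(\lambda^r-t\alpha)$. By Section \ref{setup}, its trace-free part represents $s(b_t)$. Equip it with its harmonic metric of determinant one.

\begin{prop}\label{hitchinlimit}
As $t\to\infty$, $|\Phi_t(0)|^2$ tends to $0$ if $r=1$, and to $H_z(0)$ if $r=2$.
\end{prop}

\begin{proof}
Let $e_i=dz^{(n+1-2i)/2}$ be the standard frame of $E_H$. The natural pairing is given by $Q(e_i,e_j)=\delta_{i+j,n+1}$, and $\Phi_t$ is $Q$-symmetric. So $Q$ is an isomorphism from $(E_H,\phi_t)$ to $(E_H^*,\phi_t^T)$. By uniqueness of the harmonic metric, $Q$ is a compatible pairing.

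We construct the section $\beta$. From the shape of $\Phi_t$,
\[
Q(\Phi_t^ie_1,e_1)=0\quad(0\leq i<n-1),\qquad Q(\Phi_t^{n-1}e_1,e_1)=1.
\]
Define $\Pi_t$ by \eqref{proj}, and put $w_i=\Pi_t\Phi_t^ie_1$ for $0\leq i<r$. Then
\[
Q(w_i,w_j)=z^{-2m/r}\,Q(\Phi_t^{2m+i+j}e_1,e_1).
\]
This equals $0$ for $i+j<r-1$ and $z^{-2m/r}$ for $i+j=r-1$. So the Gram determinant of the $w_i$ is $(-1)^{r-1}z^{-2m}$. Therefore
\[
\beta_t=(\sqrt{-1})^{r-1}\,z^m\,w_0\wedge\dots\wedge w_{r-1}
\]
is a single-valued holomorphic section of $\Lambda^r(\operatorname{im}\Pi_t)$ on $\{0<|z|<R_t\}$, and $Q(\beta_t,\beta_t)=1$.

Take any sequence $t\to\infty$. By Lemma \ref{basic}(3), a subsequence converges to a harmonic bundle on $\C$ satisfying \eqref{charpoly}. The pairings are parallel and have constant norm, so they subconverge to a compatible pairing. By \eqref{proj} and \eqref{beta}, the holomorphic sections $\beta_t$ are locally uniformly bounded on $\C^*$. So they subconverge to a section $\beta$ as in Theorem \ref{liouville}. That theorem gives the stated limit along the subsequence, and hence for $t\to\infty$.
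\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For a holomorphic quadratic differential $q$, let
\[
\mathcal F(q)=\Big(K^{1/2}\oplus K^{-1/2},\begin{pmatrix}0&q\\1&0\end{pmatrix}\Big).
\]
This Higgs bundle is stable, and its harmonic metric is diagonal \cite{Hitchin87}. In a coordinate it therefore gives a positive solution of \eqref{vortex}. Define
\[
(E_t',\phi_t')=
\begin{cases}
\big(\mathcal F(t^2\alpha^2/4)\otimes(\mathcal O,t\alpha/2)\big)\oplus(\mathcal O,0)^{\oplus(n-2)}&\text{if }r=1,\\[2pt]
\mathrm{Sym}^2\mathcal F(t\alpha/4)\oplus(\mathcal O,0)^{\oplus(n-3)}&\text{if }r=2.
\end{cases}
\]
This is polystable with trivial determinant. Its nonzero eigenvalues are $t\alpha$ for $r=1$, and $\pm\sqrt{t\alpha}$ for $r=2$. So its trace-free part lies in $p^{-1}(b_t)$. Let $f_t$ be the corresponding harmonic map. By \eqref{pullback},
\[
\frac{e(f_t)(P)}{e(\hat f_{b_t})(P)}=\frac{|\Phi_t'(0)|^2}{|\Phi_t(0)|^2}.
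\]
The denominator is positive, because $\Phi_t$ has ones on the subdiagonal.

If $r=1$, Lemma \ref{ranktwo}(2) gives $|\Phi_t'(0)|^2\to H_{z^2/4}(0)>0$. By Proposition \ref{hitchinlimit}, the ratio tends to $+\infty$.

If $r=2$, passing to $\mathrm{Sym}^2$ multiplies the squared norm of a trace-free $2\times2$ matrix by $4$. So Lemma \ref{ranktwo} gives
\[
|\Phi_t'(0)|^2\to4H_{z/4}(0)=4^{1/3}H_z(0).
\]
By Proposition \ref{hitchinlimit}, the ratio tends to $4^{1/3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
The case $n=2$ is proved in \cite{DT}. For $n\geq3$, the set of $x\in\M$ with $e(f_x)(P)>e(\hat f_{p(x)})(P)$ is open by Lemma \ref{continuity}, and nonempty by Theorem \ref{thmB}. It therefore meets the dense open set of Higgs bundles with smooth spectral curve, on which $p$ is an open map. The last assertion is immediate from Theorem \ref{thmB}.
\end{proof}

\subsection{Total energy in arbitrary fibers}

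\begin{proof}[Proof of Theorem \ref{thmC}]
Schur's inequality $|\Phi|^2\geq\sum|\lambda_i|^2$ gives $E(f)\geq\mathcal E(b)$.

For the upper bound, density and Lemma \ref{continuity} allow us to assume that the spectral curve $Y$ is smooth. Then $Y$ is connected, and $(E,\phi)$ is the direct image of a line bundle $\mathcal L$ on $Y$ \cite{BNR}. Let $\varpi:Z\to\Sigma$ be the Galois closure of $Y\to\Sigma$, of degree $d$. On $Z$ the eigenvalues are sections $\lambda_i$ of $\varpi^*K$. Each of them can be viewed as a map $Z\to Y$ of degree $d/n$.

The bundle $\varpi^*E$ is the direct image of the pullback of $\mathcal L$ to the curve $\prod_i(\lambda-\lambda_i)=0$ in the total space of $\varpi^*K$. So the images $I_k$ of $\prod_{i\leq k}(\phi-\lambda_i)$ form a flag of invariant subbundles $\varpi^*E=I_0\supset I_1\supset\dots\supset I_n=0$, with
\[
I_{k-1}/I_k\cong\lambda_k^*\mathcal L\otimes\varpi^*K^{1-k}.
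\]
The degrees of these quotients form an arithmetic progression with difference $-d\,|\chi(S)|$ and sum zero. Hence $\deg I_k=-\frac d2k(n-k)\,|\chi(S)|$.

The pullback of the harmonic bundle to $Z$ is a harmonic bundle. Let $P_k$ be the orthogonal projection onto $I_k$. The Chern--Weil formula \cite[Lemma 3.2]{Simpson88}, written in local coordinates on $Z$, gives
\[
-\deg I_k=\frac1\pi\int_Z\big(|\nabla_{\bar z}P_k|^2+|[\Phi,P_k]|^2\big)\,dx\,dy.
\]
In a unitary frame adapted to the flag, $\Phi$ is triangular, and each off-diagonal entry appears in $[\Phi,P_k]$ for at least one $k$. Thus $|\Phi|^2-\sum_i|\lambda_i|^2\leq\sum_k|[\Phi,P_k]|^2$. Integrating over $Z$ and dividing by $d$, we obtain
\[
E(f)-\mathcal E(b)\leq2\pi|\chi(S)|\sum_{k=1}^{n-1}k(n-k)=E_0.
\]
Equality holds for $\hat f_0$, whose energy density is the constant $(n^3-n)/6$.

Finally, Li \cite{LiHarmonic} proved that $e(\hat f_b)\geq(n^3-n)/6$ for all $b$. So $E(\hat f_b)\geq\max\{\mathcal E(b),E_0\}$, which gives the last statement.
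\end{proof}

\section{Proof of Proposition \ref{hessian}}\label{proofhessian}

Write $\rho_\eps$ and $f_\eps$ for the representation and the harmonic map at $x_\eps$, with $\rho_0=\tau_n\circ j$. A dot denotes the derivative at $\eps=0$. For small $\eps$ the map $f_\eps$ is an immersion. Its second fundamental form $\II_\eps$ is smooth in $(\eps,z)$, and $\II_0=0$.

\subsection{Infinitesimal rigidity}
Regard $\mf g=\mf{sl}(n,\C)$ as a real Lie algebra, and let $\mf s=d\tau_n(\mf{sl}(2,\R))$.

\begin{lem}\label{rigidity}
If $|\II_\eps|=o(\eps)$ at every point, then $\dot x$ is tangent to the Hitchin section.
\end{lem}

\begin{proof}
Each $y\in X$ gives a Cartan decomposition $\mf g=\mf k_y\oplus\mf p_y$, and there is an equivariant identification $\theta:T_yX\to\mf p_y$. On $X\times\mf g$ the trivial connection is $d=\nabla+\ad\theta$. Here $\nabla$ preserves the bracket and the decomposition, restricts to the Levi-Civita connection on $\mf p$, and has curvature $R(U_1,U_2)=-\ad[\theta U_1,\theta U_2]$.

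Take global real coordinates on $\tilde\Sigma$. Put $u_i=\theta(\partial_if_\eps)$ for $i=1,2$, and $u_3=[u_1,u_2]$. Define
\[
G_\eps(z)=\Span_\R(u_1,u_2,u_3)\subset\mf g.
\]
For small $\eps$ this is a $\rho_\eps$-equivariant map from $\tilde\Sigma$ to the Grassmannian of $3$-planes in $\mf g$. Moreover $G_0\equiv\mf s$.

By hypothesis and smoothness, $\II_\eps=O(\eps^2)$ in $C^1$ on compact sets. Let $T=\Span(u_1,u_2)$. For $i,k\in\{1,2\}$, the normal part of $\nabla_iu_k$ is $\II_\eps(\partial_i,\partial_k)$. Therefore
\[
\nabla_iu_k\in T+O(\eps^2),\qquad\nabla_iu_3\in\R u_3+O(\eps^2),
\]
and
\[
[u_3,u_k]=-(\nabla_1\nabla_2-\nabla_2\nabla_1)u_k\in T+O(\eps^2).
\]
It follows that $\partial_iu_a=\nabla_iu_a+[u_i,u_a]\in G_\eps+O(\eps^2)$ for $a=1,2,3$. Thus $dG_\eps=O(\eps^2)$, and $\dot G$ is a constant element $\xi\in\Hom(\mf s,\mf g/\mf s)$.

Let $\eta(\gamma)=\dot\rho(\gamma)\rho_0(\gamma)^{-1}$ be the cocycle representing $\dot x$. Define $a:\mf g\to\Hom(\mf s,\mf g/\mf s)$ by $a(Y)=\ad Y|_{\mf s}$ modulo $\mf s$. Differentiating $G_\eps(\gamma z)=\Ad\rho_\eps(\gamma)\,G_\eps(z)$ gives
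\begin{equation}\label{coboundary}
a(\eta(\gamma))=\xi-\gamma\cdot\xi.
\end{equation}

The map $a$ is $SL(2,\R)$-equivariant, and its kernel is the normalizer of $\mf s$. Every derivation of $\mf s$ is inner, and the centralizer of $\mf s$ in $\mf g$ is zero by Schur's lemma. So $\ker a=\mf s$. Choose an invariant complement $\mf m$ of $\mf s$. By complete reducibility, $a|_{\mf m}$ has an equivariant left inverse. Applying it to \eqref{coboundary} shows that the $\mf m$-component of $\eta$ is a coboundary. Hence $\dot x\in H^1(\pi_1,\mf s)\subset H^1(\pi_1,\mf{sl}(n,\R))$.
\end{proof}

\subsection{Energy density}
Let $k_\eps$ be the Gaussian curvature of $g_{f_\eps}$. The identity map $(\Sigma,g_0)\to(S,g_{f_\eps})$ is harmonic. Let $H_\eps>L_\eps\geq0$ be its holomorphic and antiholomorphic energy densities, so that $e(f_\eps)=H_\eps+L_\eps$. The product $H_\eps L_\eps$ is the squared norm of the Hopf differential. It does not depend on $\eps$, since the path stays in one fiber. The Bochner formula \cite{SY} reads
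\begin{equation}\label{bochner}
\Delta_{g_0}\log H_\eps=-2k_\eps(H_\eps-L_\eps)-2.
\end{equation}

Let $\sigma_1,\sigma_2$ be a $g_0$-orthonormal frame. Harmonicity gives $\II_\eps(\sigma_1,\sigma_1)+\II_\eps(\sigma_2,\sigma_2)=0$. So the Gauss equation and Theorem \ref{DLthm}(2) yield
\begin{equation}\label{gauss}
\delta_\eps:=-k_\eps-c_n\geq\frac{|\II_\eps(\sigma_1,\sigma_1)|^2+|\II_\eps(\sigma_1,\sigma_2)|^2}{(H_\eps-L_\eps)^2}\geq0.
\end{equation}
Since $\delta_0=0$, we have $\dot\delta=0$ and $\ddot\delta\geq0$.

\begin{proof}[Proof of Proposition \ref{hessian}]
We first show that $\ddot\delta$ is not identically zero. If it were, \eqref{gauss} would give $|\II_\eps|=o(\eps)$ everywhere. By Lemma \ref{rigidity}, $\dot x$ would be tangent to the Hitchin section. It is also tangent to the fiber, so $\dot x=0$, contrary to the hypothesis.

Write $H_\eps=H_0e^{w_\eps}$, so that $L_\eps=L_0e^{-w_\eps}$. By Lemma \ref{critical},
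\[
0=\frac{d}{d\eps}\Big|_{\eps=0}e(f_\eps)=(H_0-L_0)\,\dot w,
\]
and hence $\dot w=0$. From \eqref{bochner},
\[
\Delta_{g_0}w_\eps=2(c_n+\delta_\eps)\big(H_0e^{w_\eps}-L_0e^{-w_\eps}\big)-2c_n(H_0-L_0).
\]
Differentiating twice at $\eps=0$, we obtain
\[
\Delta_{g_0}\ddot w-2c_n(H_0+L_0)\,\ddot w=2(H_0-L_0)\,\ddot\delta.
\]
The right side is nonnegative and not identically zero. By the strong maximum principle on the closed surface $\Sigma$, we have $\ddot w<0$ everywhere. Therefore
\[
\frac{d^2}{d\eps^2}\Big|_{\eps=0}e(f_\eps)=(H_0-L_0)\,\ddot w<0.\qedhere
\]
\end{proof}

\end{document}
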